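# The half-link theorem and the Cauchy index

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of McCrory and Parusiński's theorem that half the link of an algebraically constructible function is algebraically constructible. The Euler integral of the sign of a polynomial in one variable is a Cauchy index, and so is half the difference between its signs at $+\infty$ and $-\infty$. The theorem then follows from polynomial division.

Sullivan [Su] discovered in 1970 that links of points in real algebraic sets have even Euler characteristic. Finer local conditions were later found by Akbulut and King [AK] and by Coste and Kurdyka [CK1]. In 1996 McCrory and Parusiński derived these conditions from a single statement about the link operator $\Lambda$, the main theorem of their paper [MP1, Theorem 2.5]: *if $\varphi$ is algebraically constructible, then $\frac12\Lambda\varphi$ is integer-valued and algebraically constructible.* Their proof rests on resolution of singularities and on the commutation of $\Lambda$ with proper pushforward.

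Parusiński and Szafraniec [PS1] gave a second proof, by showing that the algebraically constructible functions are the sums of signs of polynomials. For this they used the Eisenbud–Levine theorem, Khimshiashvili's formula, Grauert–Hironaka division and a Łojasiewicz inequality with parameters. Other proofs of their characterization construct quadratic forms by Morse theory [CK2] or by the Hermite–Sylvester theorem [PS2]; see the survey [MP2, §3]. The closest argument known to us is in Coste's notes [C], which we cite from memory. There one integrates one variable at a time, using Hermite's forms to obtain a sum of signs generically on an irreducible base, and concludes by induction on the dimension of the base.

We take from [PS1] the plan of passing through sums of signs and treating the radius of the link as an extra variable, and from [C] the integration in one variable at a time. Our contribution is to reduce both the integration and the division by 2 to one lemma, by means of the identities

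$$\int \operatorname{sgn}p=I(p^2,\,p'-tp),\qquad \tfrac12\big(\operatorname{sgn}p(+\infty)-\operatorname{sgn}p(-\infty)\big)=I(1,p).$$

Here $I(a,b)$ is the Cauchy index of $a/b$. The second identity is classical; we have not found the first in the literature. Both hold for every $p\in\mathbb R[t]$, whatever its degree and the multiplicities of its roots, so they apply to all members of a family at once. The proof therefore needs no resolution, quadratic forms, Morse theory, generic points or induction on the dimension of the base. It assumes only the Euler integral, as defined by cell decomposition.

Section 1 fixes the definitions. In section 2 we prove the two identities. In section 3 we show that a Cauchy index depending on parameters is a sum of signs, and we deduce the theorem. Section 4 records the first topological consequences.

Algebraic sets are zero sets of real polynomials in affine space. A map on an algebraic set $Z$ is *regular* if its coordinates are quotients of polynomials whose denominators have no zero on $Z$.

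## 1. Constructible functions

A function $\varphi:\mathbb R^n\to\mathbb Z$ is *constructible* if it has finitely many values and semialgebraic level sets. A function on an algebraic subset of $\mathbb R^n$ will always be extended by zero. Take a cylindrical decomposition of $\mathbb R^n$ into semialgebraic cells $C$ on which $\varphi$ is constant. The *Euler integral* of $\varphi$ is

$$\int\varphi=\sum_C(-1)^{\dim C}\varphi(C).$$

It is independent of the decomposition and linear in $\varphi$, and $\int\mathbf 1_K=\chi(K)$ for $K$ compact and semialgebraic (see [D, Chapters 4 and 8]). Thus for functions with compact support it is the integral used in [MP1].

On the line, a point counts $1$ and an open interval, bounded or not, counts $-1$. A cell of $\mathbb R^n$ lying over a cell $C$ of $\mathbb R^{n-1}$ either has dimension $\dim C$ and points as fibres, or has dimension $\dim C+1$ and open intervals as fibres. Hence

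$$\int\varphi=\int\Big(\int\varphi(y,t)\,dt\Big)\,dy,\qquad (y,t)\in\mathbb R^{n-1}\times\mathbb R. \tag{1.1}$$

The *link* of $\varphi$ is the function

$$\Lambda\varphi(x)=\int\varphi\cdot\mathbf 1_{S(x,\varepsilon)},\qquad 0<\varepsilon\ll1,$$

where $S(x,\varepsilon)$ is the sphere with centre $x$ and radius $\varepsilon$. We put

$$\tilde\Lambda\varphi=\tfrac12\Lambda\varphi,\qquad \tilde\Omega\varphi=\varphi-\tilde\Lambda\varphi,\qquad D\varphi=\varphi-\Lambda\varphi,$$

and call $\varphi$ *Euler* if $\Lambda\varphi$ has only even values.

Let $X\subset\mathbb R^n$ be algebraic. For a proper regular map $f:Z\to X$ of algebraic sets, put $f_*\mathbf 1_Z(x)=\chi(f^{-1}(x))$. The integer linear combinations of these functions are the *algebraically constructible* functions on $X$. They form a group $A(X)$.

## 2. The Cauchy index

For $p\in\mathbb R[t]$ and $s\in\mathbb R$, let

$$j_s(p)=\tfrac12\big(\operatorname{sgn}p(s+)-\operatorname{sgn}p(s-)\big).$$

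This vanishes unless $p$ has a root of odd order at $s$. For $-\infty\le u<v\le+\infty$ these jumps telescope:

$$\sum_{u<s<v}j_s(p)=\tfrac12\big(\operatorname{sgn}p(v-)-\operatorname{sgn}p(u+)\big). \tag{2.1}$$

Write $[p]=\frac12\big(\operatorname{sgn}p(+\infty)-\operatorname{sgn}p(-\infty)\big)$ for the sum over the whole line. It is the sign of the leading coefficient if $p$ has odd degree, and $0$ otherwise.

For nonzero $a,b\in\mathbb R[t]$, the *Cauchy index* is

$$I(a,b)=\sum_{s\text{ a real pole of }a/b}j_s(ab).$$

It counts the jumps of $a/b$ from $-\infty$ to $+\infty$, minus those from $+\infty$ to $-\infty$. We set $I(a,b)=0$ if $a=0$ or $b=0$. The following rules go back to Cauchy and Sturm (*cf.* [E, §3]).

**2.2. Lemma.** *Let $a,b,q,p\in\mathbb R[t]$ and let $\lambda>0$. Then*

(i) $I(\lambda a-qb,\,b)=I(a,b)$,

(ii) $I(a,b)+I(b,a)=[ab]$,

(iii) $I(1,p)=[p]$.

*Proof.* For (i) we may assume $b\ne0$. The functions $a/b$ and $\lambda a/b-q$ have the same poles, and the same sign near each pole.

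For (ii) we may assume $ab\neq0$. If $j_s(ab)\ne0$, the orders of $a$ and $b$ at $s$ have odd sum, so they differ. Then $s$ is a pole of exactly one of $a/b$ and $b/a$. Thus the left side of (ii) is $\sum_s j_s(ab)=[ab]$.

Finally (iii) follows from (ii), since $I(p,1)=0$. ∎

**2.3. Lemma.** *For every $p\in\mathbb R[t]$,*

$$\int\operatorname{sgn}p=I(p^2,\,p'-tp).$$

*Proof.* We may assume $p\neq0$. Then $q=p'-tp$ is nonzero. At a root of $p$ of order $m$, the order of $q$ is $m-1$, so $p^2/q$ has no pole there. Hence the real poles of $p^2/q$ are the roots of $q$ in $\{p\ne0\}$, and

$$I(p^2,q)=\sum_{p(s)\ne0}j_s(q).$$

Let $J$ be a connected component of $\{p\ne0\}$, and let $\sigma$ be the sign of $p$ on $J$. The function

$$q/p=p'/p-t$$

tends to $+\infty$ at the left end of $J$ and to $-\infty$ at the right end. Indeed, at a finite end $s$ the dominant term is $p'/p\sim m/(t-s)$ with $m\geq1$, and at an infinite end it is $-t$.

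So $q$ has sign $\sigma$ near the left end and $-\sigma$ near the right end. By (2.1), $J$ contributes $-\sigma$ to $I(p^2,q)$. Being an open interval, $J$ also contributes $-\sigma$ to $\int\operatorname{sgn}p$. The roots of $p$ contribute to neither side. ∎

**2.4. Remark.** Up to a positive factor, $p'-tp$ is the derivative of $pe^{-t^2/2}$, which tends to zero at both ends of every $J$. So Lemma 2.3 is a signed count of the critical points given by Rolle's theorem. For example, if $p=t^2$, then $p^2/q=t^3/(2-t^2)$ jumps from $+\infty$ to $-\infty$ at both of its poles, and both sides equal $-2$.

## 3. Algebraically constructible functions

Let $\Sigma_n$ be the group of integer linear combinations of the functions $\operatorname{sgn}p$ on $\mathbb R^n$, where $p\in\mathbb R[x]=\mathbb R[x_1,\dots,x_n]$. It is a ring, since $\operatorname{sgn}p\cdot\operatorname{sgn}q=\operatorname{sgn}(pq)$. It contains the characteristic function of every algebraic set, since

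$$\mathbf 1_{\{p_1=\dots=p_r=0\}}=1-\operatorname{sgn}(p_1^2+\dots+p_r^2).$$

The next lemma is Sturm's algorithm with parameters. The separation into cases according to leading coefficients is familiar from Tarski's elimination of quantifiers [T].

**3.1. Lemma.** *If $a,b\in\mathbb R[x][t]$, then the function $x\mapsto I\big(a(x,\cdot),b(x,\cdot)\big)$ belongs to $\Sigma_n$.*

*Proof.* Denote this function by $I(a,b)$. It is zero if $a$ or $b$ is the zero polynomial. Otherwise let $\alpha t^k$ and $\beta t^l$ be the leading terms of $a$ and $b$, with $\alpha,\beta\in\mathbb R[x]$. We argue by induction on $k+l$.

The sets $\{\alpha=0\}$, $\{\alpha\ne0,\ \beta=0\}$ and $\{\alpha\beta\ne0\}$ partition $\mathbb R^n$, and their characteristic functions lie in the ring $\Sigma_n$. So it is enough to show that on each of them $I(a,b)$ agrees with an element of $\Sigma_n$.

On the first set $I(a,b)=I(a-\alpha t^k,\,b)$, and on the second $I(a,b)=I(a,\,b-\beta t^l)$. On the third, Lemma 2.2 gives

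$$I(a,b)=\begin{cases} I(\beta^2a-\alpha\beta t^{k-l}b,\ b) & \text{if } k\ge l,\\[2pt] [ab]-I(\alpha^2b-\alpha\beta t^{l-k}a,\ a) & \text{if } k<l,\end{cases}$$

where $[ab]$ equals $\operatorname{sgn}(\alpha\beta)$ if $k+l$ is odd and $0$ if $k+l$ is even. In each of the four new pairs a leading term has been cancelled, so either one member is zero or the sum of the degrees in $t$ is less than $k+l$. Their indices therefore belong to $\Sigma_n$. ∎

**3.2. Proposition.**

(i) *If $\theta\in\Sigma_{n+m}$, then $x\mapsto\int\theta(x,y)\,dy$ belongs to $\Sigma_n$.*

(ii) *If $\theta\in\Sigma_{n+1}$, then $x\mapsto\frac12\big(\theta(x,+\infty)-\theta(x,-\infty)\big)$ belongs to $\Sigma_n$.*

*Proof.* By (1.1) it suffices to prove (i) for $m=1$. By linearity we may take $\theta=\operatorname{sgn}p(x,t)$ in both parts. By Lemmas 2.3 and 2.2(iii), the two functions are then

$$I(p^2,\ \partial p/\partial t-tp)\qquad\text{and}\qquad I(1,p).$$

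Both belong to $\Sigma_n$ by Lemma 3.1. ∎

Part (i) gives the characterization of Parusiński and Szafraniec.

**3.3. Corollary** [PS1]. *Let $X\subset\mathbb R^n$ be algebraic. Every element of $A(X)$, extended by zero, belongs to $\Sigma_n$. Conversely, every element of $\Sigma_n$ restricts to an element of $A(X)$.*

*Proof.* Let $Z\subset\mathbb R^m$ be algebraic and let $f:Z\to X$ be proper and regular. Clearing denominators shows that $\Gamma=\{(f(z),z)\mid z\in Z\}$ is an algebraic subset of $\mathbb R^{n+m}$, so $\mathbf 1_\Gamma\in\Sigma_{n+m}$. The fibres of $f$ are compact, so

$$f_*\mathbf 1_Z(x)=\int\mathbf 1_\Gamma(x,z)\,dz.$$

This function lies in $\Sigma_n$ by Proposition 3.2(i).

For the converse, as in [MP1], let $p\in\mathbb R[x]$ and $W=\{(x,t)\in X\times\mathbb R\mid t^2=p(x)\}$. The projection $\pi:W\to X$ is proper, and its fibre over $x$ has $1+\operatorname{sgn}p(x)$ points. Hence $\operatorname{sgn}p=\pi_*\mathbf 1_W-\mathbf 1_X$ on $X$. ∎

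**3.4. Theorem** [MP1, Theorem 2.5]. *Let $X$ be a real algebraic set and let $\varphi\in A(X)$. Then $\varphi$ is Euler, and $\tilde\Lambda\varphi$, $\tilde\Omega\varphi$ and $D\varphi$ belong to $A(X)$.*

*Proof.* Let $X\subset\mathbb R^n$. By Corollary 3.3, $\varphi\in\Sigma_n$. The set

$$V=\{(x,t,y)\in\mathbb R^n\times\mathbb R\times\mathbb R^n\mid t\,\|y-x\|^2=1\}$$

is algebraic, so $\varphi(y)\mathbf 1_V(x,t,y)$ belongs to $\Sigma_{2n+1}$. By Proposition 3.2(i),

$$\theta(x,t)=\int\varphi(y)\,\mathbf 1_V(x,t,y)\,dy$$

belongs to $\Sigma_{n+1}$.

The fibre of $V$ over $(x,t)$ is the sphere $S(x,t^{-1/2})$ if $t>0$, and it is empty if $t\le0$. Thus $\theta(x,+\infty)=\Lambda\varphi(x)$ and $\theta(x,-\infty)=0$. Proposition 3.2(ii) now says that $\tilde\Lambda\varphi\in\Sigma_n$.

In particular $\tilde\Lambda\varphi$ is integer-valued, so $\varphi$ is Euler. By Corollary 3.3, $\tilde\Lambda\varphi\in A(X)$. The same then holds for $\tilde\Omega\varphi=\varphi-\tilde\Lambda\varphi$ and $D\varphi=\varphi-2\tilde\Lambda\varphi$. ∎

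## 4. Topology of real algebraic sets

We recall how the theorem restricts the local topology of an algebraic set.

**4.1. Corollary** [Su], [CK1], [MP1]. *Let $X$ be a real algebraic set.*

(i) *Every function built from $\mathbf 1_X$ by sums, differences, products and $\tilde\Lambda$ is integer-valued. In particular the link of each point of $X$ has even Euler characteristic.*

(ii) *If $Y\subset X$ is an irreducible algebraic subset, then the Euler characteristic of the link of $x$ in $X$ is constant modulo $4$ for $x\in Y$ outside a proper algebraic subset of $Y$.*

*Proof.* By Corollary 3.3, $A(X)$ is a ring, and by Theorem 3.4 it is stable under $\tilde\Lambda$. This gives (i).

For (ii), write $\tilde\Lambda\mathbf 1_X=\sum m_i\operatorname{sgn}p_i$ on $Y$, omitting the $p_i$ that vanish identically on $Y$. Since $Y$ is irreducible, $\prod p_i$ does not vanish identically on $Y$. Wherever this product is nonzero, $\Lambda\mathbf 1_X\equiv2\sum m_i\pmod4$. ∎

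In dimension at most three, condition (i) is equivalent to the conditions of Akbulut and King [MP1, Theorem 4.2], which characterize the compact polyhedra homeomorphic to algebraic sets [AK]. That comparison and the realization theorem of [AK] are separate results, which we neither use nor reprove.
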